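\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\mathsf E}}
\newcommand{\PR}{\operatorname{\mathsf P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\acal}{\mathcal A}
\newcommand{\fcal}{\mathcal F}
\newcommand{\lcal}{\mathcal L}
\newcommand{\ycal}{\mathcal Y}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{A Dynamic Competitive Equilibrium with Proportional
Transaction Costs, Stochastic Endowments and Any Number of
Heterogeneous Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a continuous-time market in which $N$ mean-variance agents
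hedge stochastic endowments subject to proportional transaction costs.
Equilibria have been constructed for two agents, and for many agents
whose trading targets are known at time zero. We prove that an
equilibrium exists, and that its allocation is unique, for any number
of agents with arbitrary risk aversions, cost rates and locally
square-integrable endowment exposures. We then consider exposures
driven by a common L\'evy factor. Under a finite set of algebraic
inequalities on the data, we obtain the equilibrium in closed form:
the liquidity premium is a linear combination of at most $N-1$ doubly
reflected copies of the factor. For a Brownian factor and a common
cost rate, we determine exactly when the closed-form allocation, with
all agents trading, is the equilibrium one.
\end{abstract}

\section{Introduction}

We study a market in which finitely many agents trade a risky asset in
continuous time to hedge their random endowments. Every trade incurs a
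cost proportional to its size. The agents may differ in their risk
aversions, endowments, initial positions and cost rates. They regard
the asset's expected return as given, so each of them solves a
two-sided singular stochastic control problem. The return itself must
clear the market at all times.

Equilibria with trading costs have been studied in economics by
Vayanos~\cite{V98}, Lo, Mamaysky and Wang~\cite{LMW04}, and Buss and
Dumas~\cite{BD19}, among others. When costs are quadratic in the
trading rate, the first-order conditions are linear. Bouchard,
Fukasawa, Herdegen and Muhle-Karbe~\cite{BFHM18} use this fact to
solve the mean-variance model for any number of agents and general
endowments. Herdegen, Muhle-Karbe and Possama\"i~\cite{HMP21} also
determine the volatility, for two agents with similar risk aversions.

Much less is known for proportional costs. Weston~\cite{W18}, Herdegen
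and Muhle-Karbe~\cite{HM18}, and Noh and Weston~\cite{NW22} obtain
exact or asymptotic equilibria for two agents. Two further works are
the closest to ours. Gonon, Muhle-Karbe and Shi~\cite{GMS21} solve the
long-run mean-variance model with two agents and Brownian exposures,
and find that the liquidity premium is a doubly reflected Brownian
motion. They stop at two agents because a third one leads to
multidimensional nonlinear differential equations
(see \cite[Remark~2.1]{GMS21} and the discussion following it).
Choi, Duraj and Weston~\cite{CDW24} give the first existence theorem
for an arbitrary finite number of agents. Their agents have the same
holding and trading costs and follow target trajectories that are
known at time zero. As far as we know, the case of more than two
agents with stochastically evolving trading needs has remained open,
even as regards existence.

We settle the existence question in the model of \cite{GMS21} for any
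number of agents, all parameter values and general endowments
(Theorem~\ref{thm:gen}). For one-factor endowments, we also derive the
equilibrium in closed form (Theorem~\ref{thm:main}). The factor may be
any square-integrable L\'evy process. The closed form requires a
condition on the data, which is automatic for two agents and holds on
a set with non-empty interior for every $N$. Some condition is
unavoidable, and Theorem~\ref{thm:sharp} identifies the exact one for
a Brownian factor and a common cost rate. As in \cite{BFHM18} and
\cite[Section~4]{GMS21}, the volatility is exogenous throughout.

Our construction adapts an idea that Kardaras, Pavlis and
Zervos~\cite{KPZ25} developed for irreversible capacity investment,
and which is related to Leahy's~\cite{L93} principle of myopic
optimality. They consider prices that are functionals of an exogenous
factor and its running maximum. Heterogeneous price takers then act
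only when the factor sets a record, their best responses generate a
price of the same kind, and market clearing becomes a deterministic
equation. Since our agents both buy and sell, we replace the running
maximum by the factor's records on finitely many scales. These are
stored in bounded buffers arranged in series. We solve each agent's
problem for returns that are linear in the buffers' contents, and
market clearing then reduces to a finite recursion.

Several of our tools have other origins. The buffers are the stop
operators of the Prandtl--Ishlinskii model of hysteresis (see Brokate
and Sprekels~\cite{BS96}). The recursion is akin to the rank-based
ordering in \cite{CDW24} and to the inverse scale space flow (see
Burger, Gilboa, Moeller, Eckardt and Cremers~\cite{BGMEC16}).
Two-sided reflection of a L\'evy process by a single controller is
studied by Baurdoux and Yamazaki~\cite{BY15} and by Mordecki and
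Oli\'u~\cite{MO24}. For general existence, we support a planner's
optimum by a return using a bound of Lewy--Stampacchia
type~\cite{LS70}, which we prove by penalisation, in the spirit of
Cvitani\'c and Karatzas~\cite{CK96}. We remove the horizon by a
cut-off estimate of the kind used by Brezis~\cite{B84}.

\section{Individual objectives and market clearing}

Let $(\Omega,\fcal,(\fcal_t),\PR)$ satisfy the usual conditions and
carry a standard $(\fcal_t)$-Brownian motion $W$. We write $\lcal^2$
for the progressive processes $f$ such that
$\EXP\int_0^Tf_t^2\,\di t<\infty$ for all $T$. The safe asset has
price one. The risky asset is in fixed supply $s\in\mathbb R$, and its
price follows
\[
\di S_t=\mu_t\,\di t+\sigma\,\di W_t ,
\]
where $\sigma>0$ is given and $\mu\in\lcal^2$ is to be determined.

Agent $i\in I=\{1,\dots,N\}$, where $N\ge2$, has risk aversion
$\gamma_i>0$, receives the endowment $\beta_i(t)\,\di W_t$ with
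$\beta_i\in\lcal^2$, and pays $\lambda_i>0$ per share traded. The
initial positions $x_i\in\mathbb R$ sum to $s$. The set $\acal_i$ of
the agent's strategies consists of the c\`adl\`ag finite variation
processes $\psi\in\lcal^2$ such that $\psi(0-)=x_i$ and
$\EXP\int_{[0,T]}|\di\psi|<\infty$ for all $T$.

Holding $\psi$ shares yields the mean-variance payoff
$\psi\mu-\frac12\gamma_i(\sigma\psi+\beta_i)^2$ per unit of time. We
fix a discount rate $\delta\ge0$ and define
\[
a_i=\frac1{\gamma_i\sigma^2},\qquad A=\sum_ia_i,\qquad
\xi_i=-\gamma_i\sigma\beta_i\qquad\text{and}\qquad\rho_t=e^{-\delta t}.
\]
Up to a term that does not depend on $\psi$, the agent's performance
over $[0,T]$ is
\begin{equation}\label{J}
J^i_T(\psi\mid\mu)=\EXP\biggl[\int_0^T\rho\Bigl((\mu+\xi_i)\psi
-\frac{\psi^2}{2a_i}\Bigr)\di t
-\lambda_i\int_{[0,T]}\rho\,|\di\psi|\biggr].
\end{equation}

An {\em allocation\/} is a vector $\vp\in\prod_i\acal_i$ that clears
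the market, namely, $\sum_i\vp_i=s$. Its marginal payoffs are
\begin{equation}\label{g}
g_i=\xi_i-\vp_i/a_i .
\end{equation}
Without costs, pointwise maximisation gives the market-clearing return
and positions
\[
\ov\mu=\frac1A\Bigl(s-\sum_ia_i\xi_i\Bigr)\qquad\text{and}\qquad
\ov\vp_i=a_i(\ov\mu+\xi_i).
\]
Hence $g_i+\ov\mu=(\ov\vp_i-\vp_i)/a_i$. For $u,v\in\mathbb R^N$, we
write
\[
\langle u,v\rangle=\sum_i\frac{u_iv_i}{a_i},\qquad
\|v\|^2=\langle v,v\rangle\qquad\text{and}\qquad
\Lambda=\sum_ia_i\lambda_i^2 ,
\]
so that $\sum_i\lambda_i|v_i|\le\sqrt\Lambda\,\|v\|$.

\section{Competitive trading equilibrium}

A long-run average criterion ignores bounded time intervals, so it
cannot determine the strategies. We therefore require optimality on
every bounded interval for the given terminal position, following
Halkin~\cite{H74}.

\begin{de}\label{de:eq}{\rm
Let $H\in\mbox{}]0,\infty]$. A return $\mu\in\lcal^2$ and an
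allocation $\vp$ form an {\em equilibrium on\/} $[0,H[$ if
\[
J^i_T(\psi\mid\mu)\le J^i_T(\vp_i\mid\mu)
\]
for all $i\in I$, $T<H$ and $\psi\in\acal_i$ with $\psi(T)=\vp_i(T)$.
An allocation $\vp$ is {\em efficient on\/} $[0,H[$ if
$\sum_iJ^i_T(\psi_i\mid0)\le\sum_iJ^i_T(\vp_i\mid0)$ for all $T<H$ and
all allocations $\psi$ with $\psi(T)=\vp(T)$. We omit the interval
when $H=\infty$.
}\end{de}

Equilibrium allocations are efficient, because the terms involving
$\mu$ cancel upon summation. Furthermore, given an equilibrium and any
$\psi\in\acal_i$, we can replace $\psi$ by $\vp_i$ from time $T$ on to
obtain
\begin{equation}\label{regret}
J^i_T(\psi\mid\mu)-J^i_T(\vp_i\mid\mu)\le
\lambda_i\rho_T\EXP|\psi(T)-\vp_i(T)| .
\end{equation}
For $\delta>0$, this is infinite-horizon optimality among the
strategies for which the right-hand side tends to zero. For
$\delta=0$, a {\em long-run equilibrium\/} in the sense of
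\cite[Definition~4.1]{GMS21} is a return and an allocation such that,
for all $i$, $\EXP|\vp_i(T)|=o(T)$ and
\[
\limsup_{T\uparrow\infty}\frac1T
\bigl(J^i_T(\psi\mid\mu)-J^i_T(\vp_i\mid\mu)\bigr)\le0
\]
for all $\psi\in\acal_i$ with $\EXP|\psi(T)|=o(T)$. By (\ref{regret}),
any equilibrium with $\EXP\|\vp(T)\|=o(T)$ is a long-run equilibrium.

\section{The main results: existence and a closed-form equilibrium}
\label{sec:mr}

We prove the three theorems of this section in
Section~\ref{sec:proofs}. The first one needs no further assumptions.

\begin{thm}\label{thm:gen}
{\rm(I)} There exists an equilibrium $(\mu,\vp)$ such that
\begin{equation}\label{LS}
|\mu-\ov\mu|\le\max_i|\vp_i-\ov\vp_i|/a_i\qquad
\PR\otimes\,\di t\text{-a.e.}
\end{equation}
{\rm(II)} The allocation $\vp$ is the only efficient one, so it is
common to all equilibria. If $\delta=0$ and $\widetilde\vp$ is the
equilibrium allocation for other initial positions, then
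$\EXP\int_T^\infty\|\vp-\widetilde\vp\|^2\,\di t\le16\Lambda/T$ for
all $T>0$.
\smallskip

\noindent{\rm(III)} Suppose that $\EXP\|\ov\vp(0)\|^2<\infty$ and
$\EXP\|\ov\vp(u)-\ov\vp(t)\|^2\le\kappa|u-t|$ whenever $|u-t|\le3$.
There exists a constant $C$, depending only on $\delta$, such that
\begin{equation}\label{local}
\frac1\ell\EXP\biggl[\int_t^{t+\ell}\|\vp-\ov\vp\|^2\,\di u
+\sum_i\lambda_i\int_{[t,t+\ell]}|\di\vp_i|\biggr]
\le C\Bigl(\kappa\ell+\frac\Lambda{\ell^2}\Bigr)
\end{equation}
for all $0<\ell\le1\wedge t$. If also $\delta=0$ and
$\EXP\|\ov\vp(T)\|=o(T)$, then $(\mu,\vp)$ is a long-run equilibrium.
\end{thm}

The conditions on $\ov\vp$ in (III) hold if every $\beta_i$ is a
multiple of $W$, as in \cite{GMS21}. For small costs, (\ref{LS}) and
the choice $\ell=\Lambda^{1/3}$ show that the time-averaged root mean
square of the liquidity premium $\mu-\ov\mu$ is
$O(\max_i\lambda_i^{1/3})$. We do not claim that $\mu$ is unique.

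In the rest of this section, we suppose that
\begin{equation}\label{factor}
\xi_i=\theta_iX ,
\end{equation}
where the constants $\theta_i$ are not all equal and $X$ is an
$(\fcal_t)$-L\'evy process, not identically zero, with $X_0=0$ and
$\EXP X_1^2<\infty$. One expects an agent to trade only when $X$
extends an upward or downward swing that is large enough to justify
the agent's cost. We keep track of such swings by reflection.

Given $w>0$, $z\in[0,w]$ and a c\`adl\`ag path $f$ with $f(0)=0$,
there exist unique c\`adl\`ag paths $R$, $L$, $U$ such that
\begin{equation}\label{SP}
R=z+f+L-U\in[0,w],
\end{equation}
$L$ and $U$ are increasing and start from $0$, $\di L$ is carried by
$\{R=0\}$ and $\di U$ is carried by $\{R=w\}$. The map $z+f\mapsto R$
is Lipschitz for the uniform norm on each $[0,T]$ (see Kruk, Lehoczky,
Ramanan and Shreve~\cite{KLRS07}). Here and below, ``increasing'' is
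meant in the weak sense. We call $R$ the {\em reflection\/} of $z+f$
in $[0,w]$ and $O=U-L$ its {\em overflow\/}.

Let $R^{w,z}$ be the reflection of $z+X$ in $[0,w]$, and let $\ov X$
and $\underline X$ be the running supremum and infimum of $X$. We
define
\begin{align}
h(w)&=\frac12\EXP\int_0^\infty\rho_t
\bigl(w-(\ov X_t-\underline X_t)\bigr)^+\di t ,\label{h}\\
y_w(z)&=\EXP\int_0^\infty\rho_t\Bigl(R^{w,z}_t
-\tfrac12\bigl(R^{w,0}_t+R^{w,w}_t\bigr)\Bigr)\di t ,\label{y}\\
c(w)&=\begin{cases}
\frac\delta2\EXP\int_0^\infty\rho_t(R^{w,0}_t+R^{w,w}_t)\,\di t,
&\text{if }\delta>0,\\[2pt]
\lim_{T\uparrow\infty}\frac1T\EXP\int_0^TR^{w,0}_t\,\di t,
&\text{if }\delta=0,\end{cases}\label{c}
\end{align}
with $y_0=0$ and $c(0)=0$. Lemma~\ref{lem:y} shows that these are
well-defined and that $h$ is an increasing bijection of $\mathbb R_+$.
It also shows that, if $X=W$ and $\delta=0$, then
\begin{equation}\label{BM}
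h(w)=\frac{w^3}{12},\quad c(w)=\frac w2\quad\text{and}\quad
y_w(z)=\frac{w^2}4\Bigl(z-\frac w2\Bigr)-\frac13\Bigl(z-\frac w2\Bigr)^3 .
\end{equation}

Given $\tau_1,\dots,\tau_K>0$, we set $w_0=0$,
\begin{equation}\label{w}
w_k=h^{-1}(\tau_1+\dots+\tau_k),\qquad b_k=w_k-w_{k-1}
\qquad\text{and}\qquad Q=\prod_{k=1}^K[0,b_k].
\end{equation}
For $z\in Q$, we feed $O_0=X$ into $K$ buffers in series: $B_k$ is the
reflection of $z_k+O_{k-1}$ in $[0,b_k]$, and $O_k=U_k-L_k$ is its
overflow. We write $R_k=B_1+\dots+B_k$ and decompose the factor as
$X=\eta_1+\dots+\eta_{K+1}$, where
\begin{equation}\label{eta}
\eta_k=B_k-c(w_k)+c(w_{k-1})\ \text{ for }k\le K
\quad\text{and}\quad\eta_{K+1}=X-R_K+c(w_K).
\end{equation}
We look for an equilibrium of the form
\begin{equation}\label{star}
\mu^\star=\frac sA-\sum_{k=1}^{K+1}m_k\eta_k\qquad\text{and}\qquad
\vp_i^\star=\frac{a_is}A+a_i\sum_{k=k_i+1}^{K+1}(\theta_i-m_k)\eta_k ,
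\end{equation}
with $m_k\in\mathbb R$ and $k_i\in\{1,\dots,K\}$. Thus, agent $i$
ignores the first $k_i$ components of the factor and trades the
remaining ones as if there were no costs.

The constants are determined by the following recursion, in which
\[
p_i^k=\sum_{l=1}^k\tau_l(\theta_i-m_l).
\]

\noindent{\em Step $1$.} Define
\begin{equation}\label{step1}
\tau_1=\min_{\theta_i>\theta_j}\frac{\lambda_i+\lambda_j}{\theta_i-\theta_j}
\qquad\text{and}\qquad
m_1=\frac{\lambda_j\theta_i+\lambda_i\theta_j}{\lambda_i+\lambda_j},
\end{equation}
where $(i,j)$ in the second expression is a minimising pair. Then
$p_i^1=\lambda_i$ and $p_j^1=-\lambda_j$. For any $l\in I$, we have
$p_l^1=\tau_1(\theta_l-\theta_j)-\lambda_j\le\lambda_l$ and, similarly,
$p_l^1\ge-\lambda_l$. Let $I_1=\{l\mid\ |p_l^1|=\lambda_l\}$.
\smallskip

\noindent{\em Step $k\ge2$.} Define
\begin{equation}\label{stepk}
m_k=\sum_{i\in I_{k-1}}a_i\theta_i\Big/\sum_{i\in I_{k-1}}a_i .
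\end{equation}
If $\theta_i=m_k$ for all $i\notin I_{k-1}$, in particular if
$I_{k-1}=I$, set $K=k-1$ and stop. Otherwise, let $\tau_k$ be the
smallest positive number for which $|p_i^k|=\lambda_i$ for some
$i\notin I_{k-1}$, and obtain $I_k$ by adding all such agents to
$I_{k-1}$.
\smallskip

The recursion stops with $K\le N-1$. We set
$k_i=\min\{k\mid i\in I_k\}$ if $i\in I_K$ and $k_i=K$ otherwise, and
we write $p_i=p_i^{k_i}$. By construction,
\begin{equation}\label{p}
|p_i|=\lambda_i\ \text{ if }i\in I_K,\qquad\text{while}\qquad
|p_i|<\lambda_i\text{ and }\theta_i=m_{K+1}\ \text{ if }i\notin I_K .
\end{equation}
The next assumption says that no agent changes sides of the market
from one scale to another.

\begin{ass}\label{A}{\rm
For each $i\in I$, the numbers $\theta_i-m_k$, $k=1,\dots,K+1$, are
either all non-negative or all non-positive.
}\end{ass}

\begin{thm}\label{thm:main}
Suppose that (\ref{factor}) and Assumption~\ref{A} are satisfied, and
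fix $z\in Q$. If $x_i=\vp_i^\star(0)$ for all $i$, then
$(\mu^\star,\vp^\star)$ is an equilibrium. Each $R_k$ is the
reflection of $z_1+\dots+z_k+X$ in $[0,w_k]$, and
\begin{equation}\label{prem}
\mu^\star-\ov\mu=\sum_{k=1}^K(m_{k+1}-m_k)\bigl(R_k-c(w_k)\bigr).
\end{equation}
If $\delta=0$ and $\EXP X_1=0$, then $(\mu^\star,\vp^\star)$, with a
block trade at time zero, is a long-run equilibrium for arbitrary
initial positions.
\end{thm}

\begin{rem}{\rm
Assumption~\ref{A} holds in each of the following cases.
\smallskip

\noindent(i) The $\theta_i$ take two values, while $N$, the $a_i$ and
the $\lambda_i$ are arbitrary. Indeed, every $m_k$ lies between the
two values. An example is one hedger facing any number of
heterogeneous agents without endowment risk. For $N=2$,
$\lambda_1=\lambda_2$, $X=W$ and $\delta=0$, we recover the
equilibrium of \cite[Theorem~4.2]{GMS21}.
\smallskip

\noindent(ii) The data are sufficiently close to those of an economy
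as in (i). The minimising pair in (\ref{step1}) then has one member in
each of the two clusters. Every $m_k$ therefore gives both clusters a
weight that is bounded away from zero, and lies strictly between them.
\smallskip

\noindent(iii) There are three agents with equal $a_i$, equal
$\lambda_i=\lambda$ and any $\theta_1>\theta_2>\theta_3$. Here,
$m_1=m_2=(\theta_1+\theta_3)/2$. Either $\theta_2=m_1$ and $K=1$, or
$K=2$ and $m_3=m_1+(\theta_2-m_1)/3$. In the latter case, if $X=W$ and
$\delta=0$, then
\[
w_1^3=\frac{24\lambda}{\theta_1-\theta_3},\quad
w_2^3=\frac{12\lambda}{|\theta_2-m_1|}\quad\text{and}\quad
\mu^\star-\ov\mu=\frac{\theta_2-m_1}3\Bigl(R_2-\frac{w_2}2\Bigr).
\]
}\end{rem}

To state the exact condition, we define, for $z\in Q$,
\begin{align}
d_k(z)&=y_{w_k}(z_1+\dots+z_k)-y_{w_{k-1}}(z_1+\dots+z_{k-1})\label{d}\\
\text{and}\quad\ycal_i(z)&=\sum_{k=1}^{k_i}(\theta_i-m_k)d_k(z).\label{Y}
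\end{align}
These are cubic polynomials in the setting of (\ref{BM}).

\begin{thm}\label{thm:sharp}
Suppose that (\ref{factor}) holds with $X=W$, that $\lambda_i=\lambda$
for all $i$, and that $I_K=I$. The following are equivalent.
\smallskip

\noindent{\rm(I)} For every $z\in Q$, $\vp^\star$ is the equilibrium
allocation for the initial positions $\vp^\star(0)$.
\smallskip

\noindent{\rm(II)} $\ycal_i(z)-\ycal_j(z)\le2\lambda$ for all
$i,j\in I$ and $z\in Q$.
\end{thm}

\begin{rem}{\rm
Condition (II) can fail, so Assumption~\ref{A} cannot simply be
dropped. Take $\delta=0$, $\lambda=1$, $a=(1,1,3)$ and
$\theta=(1,-\frac12+\varepsilon,-1)$ with $\varepsilon>0$ small. Then
$\tau_1=1$, $m_1=0$, $m_2=-\frac12$ and $h(w_2)=3/(2\varepsilon)$. At
$z=(0,b_2)$, (\ref{BM}) gives $d_1=-1$ and
\[
d_1+d_2=h(w_2)-\tfrac12w_2w_1^2+\tfrac13w_1^3
=3/(2\varepsilon)+O(\varepsilon^{-1/3}).
\]
Hence $\ycal_2-\ycal_1=(\theta_2-1)d_1+\varepsilon d_2\to3$ as
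$\varepsilon\downarrow0$. Theorem~\ref{thm:gen} provides an
equilibrium for such data, but we have no closed form for it.
}\end{rem}

\section{Optimality conditions and a priori estimates}

We call a bounded adapted c\`adl\`ag process $Y$ a {\em potential\/}
of $f\in\lcal^2$ if $\rho Y+\int_0^\cdot\rho f\,\di t$ is a martingale.

\begin{lem}\label{lem:ver}
Let $\vp_i,\psi\in\acal_i$ satisfy $\psi(T)=\vp_i(T)$, let
$\mu\in\lcal^2$, and let $Y$ be a potential of $g_i+\mu$ on $[0,T]$.
The difference $\Delta=\psi-\vp_i$ satisfies
\begin{equation}\label{ibp}
\EXP\int_0^T\rho(g_i+\mu)\Delta\,\di t=\EXP\int_{[0,T]}\rho Y\,\di\Delta .
\end{equation}
If $Y\,\di\vp_i=\lambda_i|\di\vp_i|$ on $[0,T]$, then
\begin{equation}\label{ver}
J^i_T(\psi\mid\mu)-J^i_T(\vp_i\mid\mu)
=\EXP\biggl[\int_{[0,T]}\rho\bigl(Y\di\psi-\lambda_i|\di\psi|\bigr)
-\int_0^T\frac{\rho\Delta^2}{2a_i}\,\di t\biggr],
\end{equation}
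which is non-positive if $|Y|\le\lambda_i$.
\end{lem}
\pf
By integration by parts,
\[
\rho_tY_t\Delta_t-\int_{[0,t]}\rho Y\,\di\Delta
+\int_0^t\rho(g_i+\mu)\Delta\,\di u
\]
is a local martingale starting from zero. On $[0,T]$, it is dominated
by an integrable random variable, because $Y$ is bounded, $\Delta$ has
integrable variation and $g_i+\mu,\Delta\in\lcal^2$. Taking
expectations at $T$ gives (\ref{ibp}). The running payoffs in
(\ref{J}) differ by $(g_i+\mu)\Delta-\Delta^2/(2a_i)$, so (\ref{ver})
follows.
\epf

A {\em cut-off\/} for $[0,H[$ is a Lipschitz function from
$\mathbb R_+$ to $[0,1]$ whose support is a compact subset of $[0,H[$.

\begin{lem}\label{lem:VI}
{\rm(I)} A return $\mu$ and an allocation $\vp$ form an equilibrium on
$[0,H[$ if and only if
\begin{multline}\label{VI}
\EXP\int\rho\zeta(g_i+\mu)(\psi_i-\vp_i)\,\di t
+\lambda_i\EXP\int\rho\zeta\,|\di\vp_i|\\
\le\lambda_i\EXP\int\rho\zeta\,|\di\psi_i|
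+\lambda_i\EXP\int\rho|\zeta'||\psi_i-\vp_i|\,\di t
\end{multline}
for all $i$, all $\psi_i\in\acal_i$ and all cut-offs $\zeta$, the
integrals being over $[0,\infty[$. If $\vp$ is efficient on $[0,H[$,
then the sum of (\ref{VI}) over $i$, with $\mu=0$, holds for every
allocation $\psi$.
\smallskip

\noindent{\rm(II)} If $\vp$ and $\widetilde\vp$ are efficient on
$[0,H[$ and $\chi$ is a cut-off, then
\begin{equation}\label{stab}
\EXP\int\rho\chi^2\|\vp-\widetilde\vp\|^2\,\di t
\le16\Lambda\int\rho(\chi')^2\,\di t .
\end{equation}
If $\chi(0)=0$, then their initial positions may differ.
\smallskip

\noindent{\rm(III)} Under the hypothesis of
Theorem~\ref{thm:gen}.{\rm(III)}, every efficient allocation satisfies
(\ref{local}).
\end{lem}
\pf
For $\varepsilon\in\mbox{}]0,1[$, the strategy
$\psi_i^\varepsilon=\vp_i+\varepsilon\zeta(\psi_i-\vp_i)$ agrees with
$\vp_i$ from some time $T<H$ on, and
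\[
|\di\psi^\varepsilon_i|\le(1-\varepsilon\zeta)|\di\vp_i|
+\varepsilon\zeta|\di\psi_i|+\varepsilon|\zeta'||\psi_i-\vp_i|\,\di t .
\]
We insert it in Definition~\ref{de:eq}, divide by $\varepsilon$ and
let $\varepsilon\downarrow0$. This gives (\ref{VI}) for equilibria and
its sum for efficient allocations. Conversely, assume (\ref{VI}) and
let $\psi_i(T)=\vp_i(T)$ with $T<H$. We may take $\psi_i=\vp_i$ after
$T$. With $\zeta=1$ on $[0,T]$, (\ref{VI}) becomes
\[
\EXP\int_0^T\rho(g_i+\mu)(\psi_i-\vp_i)\,\di t
\le\lambda_i\EXP\int_{[0,T]}\rho\bigl(|\di\psi_i|-|\di\vp_i|\bigr),
\]
and the concavity of the running payoff completes the proof of (I).

For (II), we take $\zeta=\chi^2$, test each allocation against the
other one and add. The variation terms cancel, leaving
\[
\EXP\int\rho\chi^2\|\vp-\widetilde\vp\|^2\,\di t
\le4\sqrt\Lambda\,\EXP\int\rho\chi|\chi'|\,\|\vp-\widetilde\vp\|\,\di t .
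\]
The Cauchy--Schwarz inequality yields (\ref{stab}). If $\chi(0)=0$,
then the initial positions do not appear in (\ref{VI}).

For (III), let $\chi$ equal $1$ on $[t,t+\ell]$, vanish outside
$]t-\ell,t+2\ell[$ and be affine in between. Let $\psi$ equal $x$
before time $t-\ell$ and $\ov\vp(t-\ell)$ from then on, and write
$v=\psi-\vp$ and $e=\ov\vp-\psi$. Since $\sum_iv_i=0$, we have
$\sum_ig_iv_i=\langle v+e,v\rangle$. Also, $\chi^2|\di\psi_i|=0$. We
sum (\ref{VI}) with $\zeta=\chi^2$ and use
\[
\chi^2\|e\|\|v\|+2\sqrt\Lambda\,\chi|\chi'|\|v\|
\le\tfrac12\chi^2\|v\|^2+\chi^2\|e\|^2+4\Lambda(\chi')^2
\]
to obtain
\[
\frac12\EXP\int\rho\chi^2\|v\|^2\,\di u
+\sum_i\lambda_i\EXP\int\rho\chi^2|\di\vp_i|
\le\rho_{t-\ell}\Bigl(\frac92\kappa\ell^2+\frac{8\Lambda}\ell\Bigr).
\]
The claim follows because $\|\vp-\ov\vp\|^2\le2\|v\|^2+2\|e\|^2$ and
$\rho\ge e^{-2\delta}\rho_{t-\ell}$ on $[t,t+\ell]$.
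\epf

\section{A planner's problem and its supporting return}

\begin{lem}\label{lem:lsc}
Suppose that $\psi^n\in\acal_i$ converge in $L^2(\Omega\times[0,T])$
and that $\EXP\int_{[0,T[}|\di\psi^n|$ is bounded. The limit has an
adapted c\`adl\`ag version $\psi$ on $[0,T[$. With $\psi(0-)=x_i$,
\[
\EXP\int_{[0,T[}f\,|\di\psi|\le\liminf_n\EXP\int_{[0,T[}f\,|\di\psi^n|
\]
for every continuous function $f:[0,T]\to\mathbb R_+$.
\end{lem}
\pf
We extend the paths by $x_i$ and $f$ by $f(0)$ to $]-1,0[$. Every
subsequence has a further one along which almost all paths converge in
$L^1(]-1,T[)$. The variation on an open interval, with a continuous
non-negative weight, is lower semicontinuous under this convergence.
Fatou's lemma shows that the limit has integrable essential variation
and gives the inequality. The right-continuous version is
$\lim_{u\downarrow0}u^{-1}\int_t^{t+u}\psi$, which is adapted by the
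usual conditions.
\epf

\begin{thm}\label{thm:fin}
For every $n\in\mathbb N$, there exists an equilibrium $(\mu,\vp)$ on
$[0,n[$ such that $\min_ig_i\le-\mu\le\max_ig_i$ a.e.\ on
$\Omega\times[0,n[$.
\end{thm}
\pf
We first maximise
\[
F(\vp)=\sum_i\EXP\biggl[\int_0^n\rho\Bigl(\xi_i\vp_i
-\frac{\vp_i^2}{2a_i}\Bigr)\di t-\lambda_i\int_{[0,n[}\rho\,|\di\vp_i|\biggr]
\]
over the allocations that equal $x$ on $[n,\infty[$. The running
payoffs are at most $a_i\xi_i^2/2$. Hence $F$ is bounded above and a
maximising sequence has bounded expected variation. By strong
concavity, this sequence is Cauchy in $L^2(\Omega\times[0,n])$, and
Lemma~\ref{lem:lsc} provides a maximiser $\vp$.

Let $V_i$ be the c\`adl\`ag version of
$\EXP[\int_t^n\rho g_i\,\di u\mid\fcal_t]$. Transferring $\varepsilon$
shares from $j$ to $i$ at time $t<n$, on any event in $\fcal_t$,
cannot increase $F$. Letting $\varepsilon\downarrow0$, we obtain
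\begin{equation}\label{pair}
V_i-V_j\le(\lambda_i+\lambda_j)\rho\qquad\text{for all }i,j .
\end{equation}
Differentiating $F(x+u(\vp-x))$ at $u=1$, we also obtain
\begin{equation}\label{scal}
\sum_i\EXP\int_0^n\rho g_i(\vp_i-x_i)\,\di t
=\sum_i\lambda_i\EXP\int_{[0,n[}\rho\,|\di\vp_i| .
\end{equation}

We next construct a process with absolutely continuous drift that
stays within $\lambda_i\rho$ of every $V_i$. By (\ref{pair}),
$\Gamma=\max_j(V_j-\lambda_j\rho)$ satisfies
$|\Gamma-V_i|\le\lambda_i\rho$ for all $i$. For $q\in\mathbb N$, let
$f_q(t,v)$ be the point of the interval
\[
G_t=\bigl[\rho_t\min_jg_j(t),\ \rho_t\max_jg_j(t)\bigr]
\]
that is nearest to $q(\Gamma_t-v)$. This function is $q$-Lipschitz in
$v$ and bounded by $\max_j|g_j|$. Picard iteration therefore gives a
c\`adl\`ag solution, with square-integrable supremum, to
\[
V^q_t=\EXP\biggl[\int_t^nf^q_u\,\di u\Bigm|\fcal_t\biggr],
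\qquad f^q_u=f_q(u,V^q_u).
\]
Consider $Z=V_i-\lambda_i\rho-V^q$, which has drift
$-(\rho g_i-\delta\lambda_i\rho-f^q)$ and terminal value $Z_n<0$. On
$\{Z>0\}$, we have $\Gamma-V^q\ge Z$, so
$f^q\ge(qZ)\wedge(\rho g_i)$. The It\^o--Meyer formula for the convex
function $(z^+)^2$ yields
\[
\EXP\bigl[(Z_t^+)^2\bigr]
\le2\EXP\int_t^nZ^+\bigl(|g_i|-qZ^+\bigr)^+\di u
\le\frac1{2q}\EXP\int_0^ng_i^2\,\di u .
\]
The same bound holds for $\widetilde Z=V^q-V_i-\lambda_i\rho$. Indeed,
its drift is $-(f^q-\rho g_i-\delta\lambda_i\rho)$, and
$f^q\le(-q\widetilde Z)\vee(\rho g_i)$ on $\{\widetilde Z>0\}$.

Along a subsequence, $f^q$ converges weakly in
$L^2(\Omega\times[0,n])$ to a progressive process $f$ with $f\in G$
a.e. For each $t$, $V_t^q$ then converges weakly to
$V_t=\EXP[\int_t^nf\,\di u\mid\fcal_t]$. The two bounds, weak lower
semicontinuity and right-continuity imply that
$|V_i-V|\le\lambda_i\rho$.

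Finally, we set $\mu=-f/\rho$ on $[0,n[$ and $\mu=0$ afterwards. The
process $Y_i=(V_i-V)/\rho$ is a potential of $g_i+\mu$ on $[0,n]$,
with $|Y_i|\le\lambda_i$ and $Y_i(n)=0$. We apply (\ref{ibp}) with
$T=n$ and $\psi\equiv x_i$, and sum over $i$. In view of
$\sum_i(\vp_i-x_i)=0$ and (\ref{scal}), the result is
\[
\sum_i\EXP\int_{[0,n[}\rho\bigl(\lambda_i|\di\vp_i|-Y_i\,\di\vp_i\bigr)=0 .
\]
Each of these measures is non-negative, so
$Y_i\,\di\vp_i=\lambda_i|\di\vp_i|$ on $[0,n[$. By
Lemma~\ref{lem:ver}, $(\mu,\vp)$ is an equilibrium on $[0,n[$.
\epf

\section{Reflected processes in series}\label{sec:buf}

\begin{lem}\label{lem:SP}
The solution to (\ref{SP}) has the following properties.
\smallskip

\noindent{\rm(I)} If $z\ge\widetilde z$ and $f-\widetilde f$ is
increasing, then $R\ge\widetilde R$ and $O-\widetilde O$ is increasing.
\smallskip

\noindent{\rm(II)} If $f=f_1-f_2$, where $f_1$ and $f_2$ are
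c\`adl\`ag, increasing and start from $0$, then $\di U\le\di f_1$ and
$\di L\le\di f_2$.
\smallskip

\noindent{\rm(III)} The reflections of $w+f$ and $f$ differ by
$\bigl(w-(\ov f-\underline f)\bigr)^+$.
\end{lem}
\pf
C\`adl\`ag paths are locally uniform limits of the step functions
obtained by sampling them along suitable partitions. Using common
partitions and the Lipschitz property, it suffices to prove (I) and
(III) for step functions. At a jump time,
\[
R(t)=\pi\bigl(R(t-)+\Delta f(t)\bigr)\quad\text{and}\quad
\Delta O(t)=(\mathrm{id}-\pi)\bigl(R(t-)+\Delta f(t)\bigr),
\]
where $\pi$ is the projection onto $[0,w]$. Both $\pi$ and
$\mathrm{id}-\pi$ are increasing, so (I) follows by induction. As long
as $\ov f-\underline f<w$, the two reflections in (III) are
$w+f-\ov f$ and $f-\underline f$. When this inequality first fails,
both equal $w$ if $f$ is at a new maximum, and both equal $0$ if it is
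at a new minimum. They coincide from then on, which proves (III).

The data $(w,f_1)$ and $(0,-f_2)$ have overflows $f_1$ and $-f_2$.
Hence (I) gives $-\di f_2\le\di U-\di L\le\di f_1$. Since $\di U$ and
$\di L$ are carried by disjoint sets, (II) follows.
\epf

\begin{lem}\label{lem:y}
The quantities in (\ref{h})--(\ref{c}) are well-defined, $h$ is an
increasing bijection of $\mathbb R_+$, and $y_w(w)=-y_w(0)=h(w)$. The
process $y_w(R^{w,z})$ is a potential of $R^{w,z}-c(w)$. If $X=W$ and
$\delta=0$, then (\ref{BM}) holds.
\end{lem}
\pf
Since $X$ is not identically zero, $\PR(|X_t|>w)>0$ for some $t$. By
the independence of the increments, the first time that
$\ov X-\underline X$ exceeds $w$ has finite mean, so $h(w)<\infty$.
The function $h$ is convex and continuous with $h(0)=0$. It is
strictly positive on $]0,\infty[$ because $X$ is right-continuous. It
is therefore an increasing bijection. By Lemma~\ref{lem:SP}, the
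integrand in (\ref{y}) is bounded in absolute value by
$\frac12(w-(\ov X-\underline X))^+$, and $y_w(w)=-y_w(0)=h(w)$.
Dominated convergence shows that $y_w$ is continuous.

If $\delta>0$, then
$y_w(z)=\EXP\int_0^\infty\rho(R^{w,z}-c(w))\,\di t$, and the Markov
property of $R^{w,z}$ gives the martingale property. As
$\delta\downarrow0$, the functions $y_w$ converge boundedly to their
version for $\delta=0$. The constants $c(w)\in[0,w]$ converge to some
$c$ along a sequence. Hence
$y_w(R^{w,z})+\int_0^\cdot(R^{w,z}-c)\,\di t$ is a martingale when
$\delta=0$. Taking expectations identifies $c$ with the limit in
(\ref{c}).

Let $X=W$ and $\delta=0$. The cubic $u$ in (\ref{BM}) satisfies
$\frac12u''(z)=w/2-z$, $u'(0)=u'(w)=0$ and $u(w)=-u(0)=w^3/12$.
It\^o's formula gives
\[
u(z)=\EXP\int_0^T\bigl(R^{w,z}_t-w/2\bigr)\di t+\EXP u(R_T^{w,z}),
\]
so $c(w)=w/2$. We subtract the average of these identities for $z=0$
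and $z=w$, and let $T\uparrow\infty$. Since the reflections coalesce,
we obtain $u=y_w$.
\epf

The next result concerns the buffers defined after (\ref{w}), for
arbitrary $\tau_k>0$ and $z\in Q$. We set $U_{K+1}=L_{K+1}=0$ and
$B=(B_1,\dots,B_K)$.

\begin{lem}\label{lem:buf}
The following statements hold for $k=1,\dots,K$.
\smallskip

\noindent{\rm(I)} $\di U_{k+1}\le\di U_k$, $\di L_{k+1}\le\di L_k$ and
$\EXP[U_k(T)+L_k(T)]<\infty$ for all $T$.
\smallskip

\noindent{\rm(II)} $\di U_k$ is carried by $\{R_k=w_k\}$, $\di L_k$ is
carried by $\{R_k=0\}$, and $R_k$ is the reflection of
$z_1+\dots+z_k+X$ in $[0,w_k]$.
\smallskip

\noindent{\rm(III)} $D_k=d_k(B)$ is a potential of $\eta_k$ and
$|D_k|\le\tau_k$. Furthermore, $D_k=\tau_k$ on $\{R_k=w_k\}$ and
$D_k=-\tau_k$ on $\{R_k=0\}$.
\end{lem}
\pf
The inequalities between measures follow from
Lemma~\ref{lem:SP}.(II). We apply It\^o's formula to $M^2$, where
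$M=B_1-b_1/2$. We have $2M\,\di O_1=b_1(\di U_1+\di L_1)$, and each
jump satisfies
\[
\Delta(M^2)=2M_-\Delta X+(\Delta X)^2-2M\Delta O_1-(\Delta O_1)^2 .
\]
It follows that
\[
b_1\bigl(U_1(T)+L_1(T)\bigr)\le\frac{b_1^2}4+2\int_0^TM_-\,\di X+[X]_T .
\]
The right-hand side is integrable, which completes the proof of (I).

By (I), $\di U_k$ is carried by the set on which $B_l=b_l$ for all
$l\le k$, namely, $\{R_k=w_k\}$. The argument for $\di L_k$ is the
same. Since $R_k=z_1+\dots+z_k+X+L_k-U_k$, the uniqueness of the
solution to (\ref{SP}) gives (II).

Part (II) and Lemma~\ref{lem:y} show that $D_k$ is a potential of
$\eta_k$. If $R_k=w_k$, then $R_{k-1}=w_{k-1}$ and
$D_k=h(w_k)-h(w_{k-1})=\tau_k$. Similarly, $D_k=-\tau_k$ if $R_k=0$.
Now let $z\ge\widetilde z$ coordinatewise. Applying
Lemma~\ref{lem:SP}.(I) to the buffers one after another, we see that
$O_l-\widetilde O_l$ is increasing and $B_l\ge\widetilde B_l$ for
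every $l$. By (II) and (\ref{y}),
\[
d_k(z)-d_k(\widetilde z)
=\EXP\int_0^\infty\rho\,(B_k-\widetilde B_k)\,\di t\ge0 .
\]
Therefore $-\tau_k=d_k(0)\le d_k\le d_k(b_1,\dots,b_K)=\tau_k$ on $Q$.
\epf

\section{The solution to an individual agent's control problem}

We now solve a single agent's problem for returns of the form
(\ref{star}). The constants $\tau_k>0$, $m_k\in\mathbb R$ and
$k_i\in\{1,\dots,K\}$ need not come from the recursion, and the market
need not clear.

\begin{thm}\label{thm:ind}
Assume (\ref{factor}), let $x_i=\vp_i^\star(0)$, and define
$p_i=\sum_{k\le k_i}\tau_k(\theta_i-m_k)$. Suppose that either
\begin{equation}\label{side}
|p_i|=\lambda_i\quad\text{and}\quad
p_i(\theta_i-m_k)\ge0\ \text{ for all }k>k_i ,
\end{equation}
or $\theta_i=m_k$ for all $k>k_i$.
\smallskip

\noindent{\rm(I)} The strategy $\vp_i^\star$ belongs to $\acal_i$, the
process $Y_i=\ycal_i(B)$ is a potential of
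$\xi_i-\vp_i^\star/a_i+\mu^\star$, and
$Y_i\,\di\vp_i^\star=\lambda_i|\di\vp_i^\star|$.
\smallskip

\noindent{\rm(II)} If also
$\sum_{k\le k_i}\tau_k|\theta_i-m_k|\le\lambda_i$, then
$J^i_T(\psi\mid\mu^\star)\le J^i_T(\vp_i^\star\mid\mu^\star)$ for all
$T$ and all $\psi\in\acal_i$ with $\psi(T)=\vp_i^\star(T)$.
\end{thm}
\pf
For $2\le k\le K+1$,
\begin{equation}\label{deta}
\di\eta_k=(\di U_{k-1}-\di U_k)-(\di L_{k-1}-\di L_k),
\end{equation}
so $\eta_k$ has locally integrable variation. The processes
$\eta_1,\dots,\eta_K$ and $\eta_{K+1}-X$ are bounded. Since $k_i\ge1$,
it follows that $\vp_i^\star\in\acal_i$. The identity
$X=\sum_k\eta_k$ gives
\[
\xi_i-\vp_i^\star/a_i+\mu^\star=\sum_{k\le k_i}(\theta_i-m_k)\eta_k ,
\]
and $Y_i$ is a potential of this process by Lemma~\ref{lem:buf}.(III).

If $\theta_i=m_k$ for all $k>k_i$, then $\vp_i^\star$ is constant.
Otherwise, (\ref{side}) and (\ref{deta}) yield
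$\di\vp_i^\star=\operatorname{sgn}(p_i)(\nu^+-\nu^-)$, where
\[
\nu^+=a_i\sum_{k>k_i}|\theta_i-m_k|\,(\di U_{k-1}-\di U_k)
\]
and $\nu^-$ is defined in the same way with $L$ in place of $U$. By
Lemma~\ref{lem:buf}, both measures are non-negative. The first one is
carried by $\{R_{k_i}=w_{k_i}\}$, where $Y_i=p_i$. The second one is
carried by $\{R_{k_i}=0\}$, where $Y_i=-p_i$. Hence
$Y_i\,\di\vp_i^\star=\lambda_i(\nu^++\nu^-)=\lambda_i|\di\vp_i^\star|$.

Under the condition in (II), the bounds $|D_k|\le\tau_k$ give
$|Y_i|\le\lambda_i$, and Lemma~\ref{lem:ver} applies.
\epf

\section{Proofs of Theorems~\ref{thm:gen}, \ref{thm:main}
and~\ref{thm:sharp}}\label{sec:proofs}

\noindent{\bf Proof of Theorem~\ref{thm:gen}.}
\begin{description}
\item[1.]
Let $(\mu^n,\vp^n)$ be the equilibria of Theorem~\ref{thm:fin}, with
marginal payoffs $g_i^n$. For $2T\le r<n\wedge n'$, (\ref{stab}) with
$\chi(t)=(1-t/r)^+$ gives
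\[
\EXP\int_0^T\rho\|\vp^n-\vp^{n'}\|^2\,\di t\le64\Lambda/r .
\]
Thus, $\vp^n$ converges to some $\vp$ in $L^2(\Omega\times[0,T])$ for
every $T$. Since $|\mu^n|\le\max_i|g_i^n|$, a diagonal subsequence of
$\mu^n$ converges weakly in all of these spaces to some
$\mu\in\lcal^2$. The inequalities $\min_ig_i\le-\mu\le\max_ig_i$ hold
in the limit, and they imply (\ref{LS}).

\item[2.]
Taking $\psi_i\equiv x_i$ and $\zeta=1$ on $[0,T]$ in (\ref{VI}), we
see that $\EXP\int_{[0,T]}|\di\vp_i^n|$ is bounded in $n$. By
Lemma~\ref{lem:lsc}, $\vp$ has a version that is an allocation.

\item[3.]
Fix $\psi_i$ and $\zeta$, and let $n\uparrow\infty$ in (\ref{VI}) for
$(\mu^n,\vp^n)$. The first term converges, because it pairs a weakly
convergent sequence with a strongly convergent one. The second term is
lower semicontinuous by Lemma~\ref{lem:lsc}, and the right-hand side
converges. Hence $(\mu,\vp)$ satisfies (\ref{VI}), and
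Lemma~\ref{lem:VI}.(I) gives (I).

\item[4.]
The estimate in the first step applies to any two efficient
allocations, for all $r\ge2T$, so they coincide. For different initial
positions and $\delta=0$, let $\chi$ rise linearly from $0$ to $1$ on
$[0,T]$, equal $1$ on $[T,r]$ and fall linearly to $0$ on $[r,2r]$.
Letting $r\uparrow\infty$ in (\ref{stab}) completes the proof of (II).

\item[5.]
The estimate (\ref{local}) is Lemma~\ref{lem:VI}.(III). We combine it,
for $\ell=1$, with
\[
|\vp_i(t)-\ov\vp_i(t)|\le\int_{[t,t+1]}|\di\vp_i|
+\int_t^{t+1}\bigl(|\vp_i-\ov\vp_i|+|\ov\vp_i-\ov\vp_i(t)|\bigr)\di u
\]
to obtain $\sup_{t\ge1}\EXP\|\vp(t)-\ov\vp(t)\|<\infty$. The last
claim in (III) now follows from (\ref{regret}).\hfill$\Box$
\end{description}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
\begin{description}
\item[1.]
By (\ref{stepk}) and (\ref{p}), the coefficient of $\eta_k$ in
$\sum_i\vp_i^\star$ is $\sum_{i\in I_{k-1}}a_i(\theta_i-m_k)=0$ for
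$2\le k\le K+1$. The process $\eta_1$ does not appear. Hence the
market clears, whether or not Assumption~\ref{A} holds.

\item[2.]
Assumption~\ref{A} and (\ref{p}) give
\[
\sum_{k\le k_i}\tau_k|\theta_i-m_k|=|p_i|\le\lambda_i
\qquad\text{for all }i\in I .
\]
They also give (\ref{side}) for $i\in I_K$, and the alternative
hypothesis of Theorem~\ref{thm:ind} for $i\notin I_K$. By that
theorem, $(\mu^\star,\vp^\star)$ is an equilibrium.

\item[3.]
Lemma~\ref{lem:buf}.(II) identifies $R_k$. By (\ref{stepk}) and
(\ref{p}), $m_{K+1}=\sum_ia_i\theta_i/A$, so
$\ov\mu=s/A-m_{K+1}X$. Therefore
$\mu^\star-\ov\mu=\sum_{k\le K}(m_{K+1}-m_k)\eta_k$, and summation by
parts gives (\ref{prem}).

\item[4.]
If $\EXP X_1=0$, then $\EXP\|\vp^\star(T)\|=O(\sqrt T)$. Changing the
initial position from $\vp_i^\star(0)$ to $x_i$ changes the
performance of any strategy by at most
$\lambda_i|x_i-\vp_i^\star(0)|$. The last claim follows upon dividing
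(\ref{regret}) by $T$.\hfill$\Box$
\end{description}

\noindent{\bf Proof of Theorem~\ref{thm:sharp}.}
\begin{description}
\item[1.]
We first show that (\ref{side}) holds automatically. Let $I_0=\emptyset$
and suppose that $p_i=\lambda$, the case $p_i=-\lambda$ being
symmetric. We have $\theta_i>m_{k_i}$, because $p_i^{k_i-1}<\lambda$.
For $j\notin I_{k_i-1}$,
\[
(\tau_1+\dots+\tau_{k_i})(\theta_i-\theta_j)=\lambda-p_j^{k_i}\ge0 .
\]
By (\ref{stepk}), $m_{k+1}$ is a convex combination of $m_k$ and the
$\theta_j$ with $j\in I_k\setminus I_{k-1}$. Induction gives
$\theta_i\ge m_k$ for all $k\ge k_i$.

\item[2.]
By Theorem~\ref{thm:ind}.(I) and the first step of the previous proof,
$\vp^\star$ is an allocation. Let $\psi$ be an allocation with
$\psi(T)=\vp^\star(T)$. Summing (\ref{ver}), we see that its total
gain $\sum_l(J^l_T(\psi_l\mid0)-J^l_T(\vp_l^\star\mid0))$ equals
\begin{equation}\label{gain}
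\sum_l\EXP\int_{[0,T]}\rho\bigl(Y_l\,\di\psi_l-\lambda|\di\psi_l|\bigr)
-\frac12\EXP\int_0^T\rho\|\psi-\vp^\star\|^2\,\di t .
\end{equation}

\item[3.]
Suppose that (II) holds. Since $\sum_l\di\psi_l=0$, we may subtract
$\max_jY_j-\lambda$ from every $Y_l$ in (\ref{gain}). The resulting
processes take values in $[-\lambda,\lambda]$, so (\ref{gain}) is
non-positive. Hence $\vp^\star$ is efficient, and
Theorem~\ref{thm:gen} gives (I).

\item[4.]
Suppose that $\epsilon:=\ycal_i(z)-\ycal_j(z)-2\lambda>0$, and start
the buffers at $z$. Let $T^+$ and $T^-$ be the first times that the
reflected Brownian motion $R_K$ hits $w_K$ and $0$. They have finite
means, and $Y_l(T^\pm)=\pm p_l$ for all $l$. Choose $l$ with
$p_l=-p_j$, taking $l=i$ if possible. Such an agent exists by
(\ref{step1}).

We add the following transfers of $v>0$ shares to $\vp^\star$. The
first is from $j$ to $i$ at time $0$. The second is from $l$ to $j$,
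at the one of the times $T^\pm$ when $Y_j=\lambda=-Y_l$. If $l\ne i$,
then $p_i=p_j$, and the third is from $i$ to $l$ at the other time,
when $Y_l=\lambda=-Y_i$. Transfers not made by time $T$ are made at
$T$. The resulting allocation $\psi$ satisfies $\psi(T)=\vp^\star(T)$.

The map $u\mapsto yu-\lambda|u|$ is superadditive. We may therefore
bound the first term of (\ref{gain}) from below by treating the trades
of $\vp^\star$ and the transfers separately. The trades of $\vp^\star$
contribute zero, and so do the second and third transfers when they
are made at $T^\pm$. Consequently, (\ref{gain}) is at least
\[
\epsilon v-Cv\PR(T^+\vee T^->T)-Cv^2\EXP[T^+\vee T^-],
\]
for a constant $C$ that does not depend on $v$ or $T$. This is
strictly positive for large $T$ and small $v$. Thus $\vp^\star$ is not
efficient, and (I) fails.\hfill$\Box$
\end{description}

\end{document}
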